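\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{lem}[definition]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\mc}{\mathcal}
\newcommand{\bQ}{\boldsymbol Q}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Sums of reciprocals over aligned boxes]{The critical growth rate of sums of reciprocals of fractional parts over aligned boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fregoli bounded the sum of reciprocals of fractional parts of a $\phi$-multiplicatively badly approximable $M\times N$ matrix over an aligned box of volume $V$. For $M\ge2$ we reduce the Diophantine term of his bound by a factor $\log(1/\phi)^{\lceil M/2\rceil-o(1)}$. We then prove, unconditionally, that the matrices whose sums are $O(V(\log V)^\lambda)$ on all aligned boxes have full Hausdorff dimension if and only if $\lambda\ge\max\{M,M+N-2\}$. In particular, for $N\le2$ the lower bound of L\^e and Vaaler is attained on all boxes at once. For $M\geq 2$ and every $N$, we determine exactly the families of boxes on which it is attained by a set of full dimension.
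\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
We fix $M,N\in\N=\{1,2,\dotsc\}$ and put $d:=M+N$. Implied constants depend only on $M$ and $N$, unless we say otherwise. The distance from $x$ to $\Z$ is $\|x\|$. For a vector $u$ we write $|u|:=\sum|u_j|$ and $|u|_\infty:=\max|u_j|$. For a set $K$ of matrices, $|K|$ is its Lebesgue measure and $\dim K$ its Hausdorff dimension. We put $\Pi(q):=\prod_j\max\{1,|q_j|\}$ for $q\in\Z^N$, and $2^u:=(2^{u_1},\dotsc,2^{u_N})$ for $u\in\mc U:=\Z_{\ge0}^N\setminus\{0\}$.

\subsection{Background and Main Results}
Let $L\in\R^{M\times N}$ have rows $L_1,\dotsc,L_M$, with $L_iq\notin\Z$ for all $i$ and all $q\in\Z^N\setminus\{0\}$. For $\bQ\in[1,\infty)^N$ let
$$S_L(\bQ):=\sum_{\substack{q\in\Z^N\setminus\{0\}\\ |q_j|\le Q_j}}\ \prod_{i=1}^M\|L_iq\|^{-1},\qquad Q:=(Q_1\dotsm Q_N)^{1/N}.$$
An account of these sums and their uses is given in \cite{BHV}. L\^e and Vaaler \cite[Corollary 1.2]{LV} proved that every $L$ satisfies
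\begin{equation}\label{eq:LV}
S_L(\bQ)\gg Q^N(\log Q)^M.
\end{equation}
They raised the question of whether this order is attained. The known upper bounds depend on the following notion.

\begin{definition}
Let $\phi:[1,\infty)\to(0,1]$ be non-increasing. The matrix $L$ is \emph{$\phi$-multiplicatively badly approximable} if
\begin{equation}\label{eq:phi}
\Pi(q)\prod_{i=1}^M\|L_iq\|\ge\phi\big(\Pi(q)^{1/N}\big)\qquad\text{for all }q\in\Z^N\setminus\{0\}.
\end{equation}
\end{definition}

For constant $\phi$, the order in \eqref{eq:LV} is attained on all boxes \cite[Theorem 2.1]{LV}. If $d\geq3$, however, such a matrix would refute Littlewood's Conjecture. Fregoli treated general $\phi$ in \cite[Theorem 1.3]{F21}; see also \cite{F23}.

\begin{theorem}[Fregoli]\label{thm:F}
If $L$ is $\phi$-multiplicatively badly approximable and $Q\ge2$, then
$$S_L(\bQ)\ll Q^N\log\Big(\frac Q{\phi(Q)}\Big)^M+\frac{Q^N}{\phi(Q)}\log\Big(\frac Q{\phi(Q)}\Big)^{M-1}.$$
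\end{theorem}

Our first result reduces the second term, under the same hypothesis.

\begin{theorem}\label{thm:A}
Let $M\ge2$, let $L$ be $\phi$-multiplicatively badly approximable, and let $Q\ge2$. Then, with $\ell:=\log(16/\phi(Q))$,
$$S_L(\bQ)\ll Q^N(\log Q)^M+\frac{Q^N}{\phi(Q)}\log\Big(\frac Q{\phi(Q)}\Big)^{M-1}\frac{(\log\ell)^{d}}{\ell^{\lceil M/2\rceil}}.$$
\end{theorem}

For example, if $\phi(x)=cx^{-\tau}$ with $\tau>0$, the exponent of $\log Q$ in the second term drops from $M-1$ to $\lfloor M/2\rfloor-1+o(1)$. If \eqref{eq:phi} is an equality up to a constant at $q$, then $S_L(\bQ)\gg Q^N/\phi(Q)$ for $Q_j=\max\{1,|q_j|\}$. So for such $\phi$ and $M\in\{2,3\}$, only the factor $(\log\ell)^d$ can be improved.

Unconditional estimates have been obtained by inserting into bounds such as Theorem \ref{thm:F} a function $\phi$ for which matrices are known to exist. In this way \cite{F20} gives the bound $Q^N(\log Q)^{2M+N-2}$ for uncountably many $L$. Fregoli and Kleinbock \cite{FK}, extending work of Badziahin \cite{Bad}, gave sets of full dimension on which the bound is $Q(\log Q)^{2M-2}\log\log Q$ if $N=1<M$, and $Q^N(\log Q)^{N-1}\log\log Q$ if $M=1<N$. For $M=1$ and $Q_1=\dotsb=Q_N$, the bound \eqref{eq:LV} is sharp \cite{F19}.

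Our second result identifies the upper bounds that hold on a set of full dimension. Rounding each $Q_j$ up to a power of $2$ changes $Q$ by a bounded factor, so we take $\bQ=2^u$. Given $\psi:\mc U\to[0,1]$, let $E(\psi)$ be the set of matrices $L$ such that
$$\psi(u)\,S_L(2^u)\ll_L2^{|u|}|u|^M\qquad\text{for all }u\in\mc U.$$
Thus $1/\psi(u)$ is the permitted excess over \eqref{eq:LV}.

\begin{theorem}\label{thm:B}
Let $\psi:\mc U\to[0,1]$. If $M=1$, assume that $\psi(u)$ is a non-increasing function of $|u|$. If
\begin{equation}\label{eq:crit}
\sum_{|u|\le R}\psi(u)=O(R^2)\qquad\text{as }R\to\infty,
\end{equation}
then $\dim E(\psi)=MN$. Otherwise, $\dim E(\psi)\le MN-1/192$.
\end{theorem}

Taking $\psi(u)=|u|^{M-\lambda}$, or an indicator function, and recalling \eqref{eq:LV}, we obtain the following.

\begin{cor}\label{cor}\leavevmode
\begin{itemize}
\item[$i)$] The matrices with $S_L(\bQ)\ll_LQ^N(\log Q)^\lambda$ for all $\bQ$ with $Q\ge2$ form a set of dimension $MN$ if and only if $\lambda\ge\max\{M,M+N-2\}$.
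\item[$ii)$] If $N\le2$, then $S_L(\bQ)\asymp_LQ^N(\log Q)^M$ holds for all $\bQ$ with $Q\ge 2$, on a set of matrices of dimension $MN$.
\item[$iii)$] Let $M\ge2$ and $\mc F\subset\mc U$. The matrices attaining the order \eqref{eq:LV} at all $\bQ=2^u$ with $u\in\mc F$ form a set of dimension $MN$ if and only if $\#\{u\in\mc F:|u|\le R\}=O(R^2)$.
\end{itemize}
\end{cor}

We leave two questions open. We do not know whether the exponent $\lceil M/2\rceil$ is optimal for $M\ge4$. For $N\ge3$, we do not decide whether some exceptional matrix attains \eqref{eq:LV} on all boxes. By \cite[Theorem 2.1]{LV}, excluding this would prove the $M\times N$ analogue of Littlewood's Conjecture.

\subsection{Description of Methods}
We work with the lattice
$$\Lambda_L:=U_L\Z^d=\{(Lq+p,q):p\in\Z^M,\ q\in\Z^N\},\qquad U_L:=\begin{pmatrix}I_M&L\\0&I_N\end{pmatrix},$$
and we write points of $\R^M\times\R^N$ as $(x,y)$. Given $\bQ$ and $t\in[1,\infty)^M$, let
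$$B(t):=\prod_{i=1}^M[-2^{-t_i},2^{-t_i}]\times\prod_{j=1}^N[-Q_j,Q_j].$$
Theorem \ref{thm:F} comes from estimating each of these boxes separately. The gain in Theorem \ref{thm:A} comes from showing that most of the smallest boxes contain no lattice point other than $0$.

\begin{prop}\label{prop:count}
Let $L$ be $\phi$-multiplicatively badly approximable, and let $\bQ\in[1,\infty)^N$.
\begin{itemize}
\item[$i)$] With $v:=Q^N2^{-|t|}$, we have $\#(\Lambda_L\cap B(t))\ll1+v+(v/\phi(Q))^{1-1/d}$. If $v<\phi(Q)$, then $\Lambda_L\cap B(t)=\{0\}$.
\item[$ii)$] Let $M\ge2$, $s\in\N$, and $Q^N2^{-s}=2^h\phi(Q)$ with $h\ge0$. Let $\ell$ be as in Theorem \ref{thm:A}. The number of $t\in\N^M$ with $|t|=s$ and $\Lambda_L\cap B(t)\ne\{0\}$ is
$$\ll(1+h)^M(1+s/\ell)^{M-1}\ell^{\lfloor M/2\rfloor-1}(\log\ell)^d.$$
\end{itemize}
\end{prop}

Part $i)$ is essentially \cite[Proposition 2.4]{F21}, of which we give a short proof. For Theorem \ref{thm:B} we split boxes into shells. The \emph{shell of $u$} consists of the integer vectors $q$ with $q_j=0$ when $u_j=0$, and $2^{u_j-1}\le|q_j|<2^{u_j}$ otherwise. Let $\Sigma_L(u)$ be the sum of $\prod_i\|L_iq\|^{-1}$ over this shell.

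\begin{prop}\label{prop:constr}
Let $|u|^M\le T_u\le|u|^d$ for $u\in\mc U$, and suppose that $\sum_{|u|\le R}|u|^M/T_u=O(R^2)$. If $M=1$, suppose also that $|u|^{N-1}=O(T_u)$. Then the matrices $L$ with $\Sigma_L(u)\ll_L2^{|u|}T_u$ for all $u\in\mc U$ form a set of dimension $MN$.
\end{prop}

We prove this by removing dyadic cubes level by level, as in \cite{BM,BV}. At the critical rate each level removes a fixed proportion of the space. The difficulty is to show that the removed part does not concentrate on what has survived so far.

We divide the conditions of a given level into $MN$ classes. All the conditions in one class together are controlled by a single subset of a homogeneous space, on which a copy of $\SL_2(\R)$ acts with a spectral gap. The gap shows that the survivors have bounded $L^2$-density in this space. This step combines the thickening argument of Kleinbock and Margulis \cite{KM} with a recursion like that for walks on expanders \cite{AKS}. It also gives the converse half of Theorem \ref{thm:B}; mixing was used earlier for upper bounds on dimension in \cite{BK}. Each sum $\Sigma_L(u)$ receives contributions from many levels, and we control their total with an exponential potential, in the manner of \cite{Rag}.

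\section{Proof of Proposition \ref{prop:count}}

We write $\phi$ for $\phi(Q)$. We use three standard facts from the geometry of numbers. If $\Delta$ is a lattice of rank $r\le d$ with real span $W$, and $B\subset W$ is a symmetric convex body, then
\begin{itemize}
\item[(G1)] $\#(\Delta\cap\lambda B)\ll\lambda^r\#(\Delta\cap B)$ for $\lambda\ge1$;
\item[(G2)] $\#(\Delta\cap B)\gg\vol(B)/\det\Delta$ (van der Corput);
\item[(G3)] $\#(\Delta\cap B)\ll\vol(B)/\det\Delta$ if $\Delta\cap B$ spans $W$ (Blichfeldt).
\end{itemize}

\subsection{Part $i)$}
For $\lambda\ge1$ let
$$n(\lambda):=\#(\Lambda_L\cap\lambda^{-1}B(t)),\qquad v(\lambda):=2^{-|t|}\lambda^{-M}\prod_j\max\{1,Q_j/\lambda\}.$$
A non-zero lattice point of $B(t)$ has $q\ne0$. Hence, by \eqref{eq:phi}, $n(\lambda)=1$ whenever $v(\lambda)<\phi$. Assume that $v\ge\phi$, define $\lambda^*$ by $v(\lambda^*)=\phi/2$, and cut $[1,\lambda^*]$ at the points $Q_j$.

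Let $[\lambda,\lambda']$ be one of the pieces, let $J:=\{j:Q_j\ge\lambda'\}$, and let $e:=M+\#J$. Then $v(\lambda)/v(\lambda')=(\lambda'/\lambda)^e$. The points counted by $n(2\lambda)$ lie in the subspace $\{y_j=0\text{ for }j\notin J\}$, which meets $\Lambda_L$ in a lattice of rank $e$ and determinant $1$. If they span this subspace, then $n(2\lambda)\ll v(\lambda)$ by (G3). If not, then $n(2\lambda)\ll(\lambda'/\lambda)^{e-1}n(\lambda')$ by (G1). Since $n(\lambda)\ll n(2\lambda)$, in both cases
$$n(\lambda)\ll v(\lambda)+\big(v(\lambda)/v(\lambda')\big)^{1-1/d}n(\lambda').$$
Iterating over the at most $N+1$ pieces proves part $i)$.

\subsection{Part $ii)$}
Put $\delta:=\lfloor M/2\rfloor-1$, and let $c=c(d)>0$ be a small constant. If $1+h>c\ell$, the trivial bound $s^{M-1}$ suffices. So we assume that $1+h\le c\ell$.

Let $W\neq\{0\}$ be a subspace spanned by points of $\Lambda_L$, let $r:=\dim W$, and let $\Delta:=\Lambda_L\cap W$. Define
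$$\mc T(W):=\{t\in\N^M:|t|=s,\ \Delta\cap B(t)\ne\{0\}\},\qquad f(t):=\log_2\frac{\det\Delta}{\vol(W\cap B(t))}.$$

\begin{lem}\label{lem:flat}
Let $1+h\le\lambda\le c\ell$. The points $t\in\mc T(W)$ with $f(t)\le\lambda$ lie within distance $O(\lambda)$ of a union of $O(1)$ affine subspaces of dimension at most $\delta$.
\end{lem}

\begin{proof}
Let $\zeta_1,\dotsc,\zeta_d$ be the coordinates of $\R^d$, and let $b_1,\dotsc,b_d$ be the half-sides of $B(t)$. For $\#I=r$, let $\Delta_I$ be the minor with rows $I$ of a basis matrix of $\Delta$. Choose $I$ to maximise $|\Delta_I|/\prod_{i\in I}b_i$. Then $W$ is given by equations $\zeta_m=\sum_{i\in I}\alpha_{mi}\zeta_i$ $(m\notin I)$, whose coefficients depend only on $W$ and $I$. By Cramer's rule,
\begin{equation}\label{eq:cramer}
|\alpha_{mi}|b_i\le b_m\qquad(i\in I,\ m\notin I).
\end{equation}
For any box satisfying \eqref{eq:cramer}, projection to the coordinates in $I$ shows that $2^f\asymp|\Delta_I|/\prod_{i\in I}b_i$.

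Let $A=A(d)$ be large. Say that $i\in I$ and $m\notin I$ are \emph{tied} if $|\alpha_{mi}|b_i\ge2^{-A\lambda}b_m$. We claim that every index $l\le M$ is either tied to some index or has $t_l<A\lambda+1$.

Suppose first that $l\notin I$ is untied. A non-zero point of $\Delta\cap B(t)$ then has $|x_l|\le d2^{-A\lambda}b_l$. So \eqref{eq:phi} gives $\phi\le d2^{h-A\lambda}\phi$, which is false for large $A$.

Suppose next that $l\in I$ is untied and $t_l\ge A\lambda+1$. Form $t'$ by decreasing $t_l$ by $A\lambda$. The box $B(t')$ still satisfies \eqref{eq:cramer}, so $f(t')\le(1-A)\lambda+O(1)$. By (G2), it contains $\gg2^{(A-1)\lambda}$ lattice points. On the other hand, $Q^N2^{-|t'|}\le2^{(A+1)\lambda}\phi\le1$ if $c$ is small in terms of $A$. By part $i)$, it contains $\ll2^{(A+1)(1-1/d)\lambda}$ lattice points. For large $A$ this is a contradiction, and the claim follows.

There are $O(1)$ possibilities for the set $I$, the graph of ties, and the set of $l\le M$ with $t_l<A\lambda+1$. Fix these. A tie determines $\log(b_i/b_m)$ up to $O(\lambda)$, and $b_{M+1},\dotsc,b_d$ do not depend on $t$. So $t$ is determined up to $O(\lambda)$ by one parameter for each connected component of the graph that lies in $\{1,\dotsc,M\}$ and has at least two vertices. There are at most $\lfloor M/2\rfloor$ such components. If there are any, the equation $|t|=s$ eliminates one parameter.
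\end{proof}

\begin{lem}\label{lem:local}
For $1\le\rho\le c\ell$, a cube of side $\rho$ contains $\ll(1+h)^M\rho^\delta(\log2\rho)^r$ points of $\mc T(W)$.
\end{lem}

\begin{proof}
We use induction on $r$, with $\mc T(\{0\})=\emptyset$. Let $C=C(d)$ be large. We may assume that $\rho\ge C(1+h)$, since otherwise the bound is trivial.

Suppose that $C\le\lambda\le\rho$ and $f(t)>\lambda/2$. All the boxes $B(t')$ with $|t'-t|_\infty\le\lambda/(4d)$ lie in $2^{\lambda/(4d)}B(t)$. The section of this box by $W$ has volume at most $2^{-\lambda/4}\det\Delta$. By (G3), its lattice points span a proper subspace of $W$. By induction, the $\lambda/(4d)$-neighbourhood of $t$ therefore contains
\begin{equation}\label{eq:nbhd}
\ll(1+h)^M\lambda^\delta(\log2\rho)^{r-1}
\end{equation}
points of $\mc T(W)$.

Let $\lambda$ run through $\rho,\rho/2,\rho/4,\dotsc$, down to the last value $\lambda_0\ge C(1+h)$, and consider the points of $\mc T(W)$ in the given cube. Those with $f>\rho$ are covered by $O(1)$ such neighbourhoods with $\lambda=\rho$. By Lemma \ref{lem:flat}, those with $\lambda/2<f\le\lambda$ are covered by $O((\rho/\lambda)^\delta)$ such neighbourhoods, and those with $f\le\lambda_0$ number $O((\rho/\lambda_0)^\delta\lambda_0^M)$. There are $O(\log2\rho)$ values of $\lambda$, so \eqref{eq:nbhd} gives the result.
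\end{proof}

To prove part $ii)$, take $W=\R^d$ and cover the simplex $|t|=s$ by $O((1+s/\ell)^{M-1})$ cubes of side $c\ell$.

\section{Proof of Proposition \ref{prop:constr}}

\subsection{Preliminaries}\label{sec:prelim}
Fix $i\le M$ and $j\le N$. Reorder the coordinates of $v=(x,y)$ as $(x',z,y')$, where $z=(x_i,y_j)$, and put $\bar v:=(z,y')$. Let $H$ be the group of matrices
\begin{equation}\label{eq:H}
\begin{pmatrix}I_{M-1}&\mathsf A&\mathsf C\\0&g&g\mathsf B\\0&0&I_{N-1}\end{pmatrix},\qquad g\in\SL_2(\R).
\end{equation}
It contains every $U_L$, and we identify $\SL_2(\R)$ with the subgroup on which $\mathsf A,\mathsf B,\mathsf C$ vanish. The Haar measure of $H$ is $dg\,d\mathsf A\,d\mathsf B\,d\mathsf C$.

Let $Y=Y_{ij}:=H/(H\cap\SL_d(\Z))$, viewed as a space of lattices, with its invariant probability measure. A random $\Lambda\in Y$ consists of the points
\begin{equation}\label{eq:points}
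v=\big(p'+\mathsf Am+\mathsf Cq',\ g(m+\mathsf Bq'),\ q'\big),\qquad(p',m,q')\in\Z^{M-1}\times\Z^2\times\Z^{N-1}.
\end{equation}
Here the entries of $\mathsf A,\mathsf B,\mathsf C$ are uniform in $[0,1)$, the matrix $g$ is uniform in a fundamental domain for $\SL_2(\Z)$, and all are independent. Put $\gamma(v):=\gcd(m,q')$ if $q'\ne0$, and $\gamma(v):=1$ if $q'=0$. In the first case, $\bar v$ is $\gamma(v)$ times a primitive vector of the projection of $\Lambda$. Thus $\gamma(v)$ is well defined, and it is preserved by the action of $H$.

From now on, $\vol$ is the product of Lebesgue measure in $(x',z)$ and counting measure in $q'\in\Z^{N-1}$.

\begin{lem}\label{lem:mom}
Let $D,D_1,D_2\subset\R^{M+1}\times\Z^{N-1}$ be Borel sets, and let $a\in\N$. For random $\Lambda\in Y$:
\begin{itemize}
\item[$i)$] the mean number of $v\in\Lambda\cap D$ with $\bar v\ne0$ is $\vol(D)$;
\item[$ii)$] the mean number of $v\in\Lambda\cap D$ with $q'\ne0$ and $a\mid\gamma(v)$ is $a^{-2}\vol(D\cap\{q'\in a\Z^{N-1}\setminus\{0\}\})$;
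\item[$iii)$] the mean number of pairs $v_1\in\Lambda\cap D_1$, $v_2\in\Lambda\cap D_2$, with $q_1',q_2'\ne0$ and $\bar v_1,\bar v_2$ linearly independent, is at most $\vol(D_1)\vol(D_2)$.
\end{itemize}
\end{lem}

\begin{proof}
For one non-zero vector $(m,q')$, or two linearly independent ones, the vectors $\mathsf Am+\mathsf Cq'$ are uniform and independent modulo $1$. So in all three parts, averaging over $\mathsf A$ and $\mathsf C$ turns the sums over $p'$ in \eqref{eq:points} into integrals over $x'$.

Likewise, averaging over $\mathsf B$ turns the sums over $m$ into integrals over $z$ when $q'\ne0$, or when $q_1',q_2'$ are linearly independent. If $a$ divides $q'$ and $m$ is restricted to $a\Z^2$, the integral acquires a factor $a^{-2}$. When $q'=0$, averaging over $g$ turns the sum over $m\ne0$ into an integral, by Siegel's mean value theorem \cite{Sie}.

It remains to consider parallel $q_1',q_2'$ in $iii)$. A substitution from $\SL_2(\Z)$ on the pair $(v_1,v_2)$ preserves Lebesgue measure in $(z_1,z_2)$, and reduces us to $q_1'\ne0=q_2'$. Independence then means $m_2\ne0$. We average first over $\mathsf B$ and then over $g$.
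\end{proof}

In $\SL_2(\R)$ let $a_n:=\operatorname{diag}(2^{n/2},2^{-n/2})$ and $\mathsf n(\xi):=\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right)$. Let $\Omega$ be the set of elements of operator norm at most $2$. Fix a compact neighbourhood $P$ of the identity in the lower triangular subgroup, such that $P\mathsf n(\xi)\subset\Omega$ for $|\xi|\le1/2$. Let $\mc B\subset H$ consist of the maps
$$b:\qquad x'\mapsto x'+\beta x_i,\qquad y_j\mapsto y_j+\beta'\cdot y',$$
which fix $x_i$ and $y'$, where the entries of $\beta$ and $\beta'$ lie in $[0,1/(2N)]$. Put $G_n:=a_{-n}Pa_n\mc B$.

A \emph{cube of level $n$} is a closed dyadic subcube of $K_0:=[0,1]^{M\times N}$ of side $2^{-n}$. A \emph{sieve} is a sequence $K_0\supset K_1\supset\dotsb$ in which $K_n$ is a union of cubes of level $n$. A Borel function $F\ge0$ on $Y$ is an \emph{$n$-majorant} of $f:K_0\to[0,\infty)$ if, for almost all $L$,
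$$f(L)\le F(g\Lambda_L)\qquad\text{for all }g\in G_n.$$
The next lemma is proved in Section \ref{sec:mix}.

\begin{lem}\label{lem:mix}
Suppose that a sieve satisfies $|K_l|\ge2^{-1/6}|K_{l-1}|$ for $1\le l\le m$. Let $\omega:K_m\to[0,1]$ be constant inside each cube of level $m$. If $n\ge m$ and $F$ is an $n$-majorant of $f$, then
$$\int_{K_m}\omega f\ll\|F\|_1\int_{K_m}\omega+2^{-(n-m)/3}\|F\|_2\,|K_m|.$$
\end{lem}

A \emph{type} is a pair $\tau=(t,u)\in\N^M\times\mc U$. Its \emph{height} is $k:=|t|-|u|$, and its \emph{level} is $|t|_\infty+|u|_\infty$. Its \emph{pivot} $(i,j)$ consists of the least indices with $t_i=|t|_\infty$ and $u_j=|u|_\infty$. When we discuss a type, the notation $Y$, $q'$, $u'$, $\bar v$, $\gamma(v)$ refers to its pivot. We call $u$ \emph{axial} if it has only one non-zero coordinate, that is, if $u'=0$.

A point $(x,q)\in\Lambda_L$ \emph{lies under} $\tau$ if $q$ is in the shell of $u$ and $|x_l|\le2^{-t_l}$ for all $l$. It \emph{has type} $\tau$ if also $|x_l|>2^{-t_l-1}$ for all $l$. In that case its \emph{weight} is $2^{k(v)}:=2^k$.

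For a large constant $C_1=C_1(d)$, let
$$D_\tau:=\{|x_l|\le C_12^{-t_l}\text{ for all }l,\quad|y_j|\le C_12^{u_j},\quad q'\text{ in the shell of }u'\}.$$
Then $\vol(D_\tau)\ll2^{-k}$. The following property supplies our majorants.
\begin{itemize}
\item[(S)] Suppose that the level of $\tau$ lies in $[n',n]$, and that $L,L'$ lie in one cube of level $n$. If $\zeta\in\Z^d$ and $U_{L'}\zeta$ lies under $\tau$, then $gU_L\zeta\in D_\tau$ for all $g\in G_{n'}$.
\end{itemize}
Indeed, replacing $L'$ by $L$ changes $x_l$ by at most $N2^{u_j-n}\le N2^{-t_l}$. An element of $\mc B$ adds $O(2^{-t_i})$ to $x_l$ and $O(2^{u_j})$ to $y_j$. An element of $a_{-n'}Pa_{n'}$ rescales $x_i$ and $y_j$ by bounded factors, and adds $O(2^{n'-t_i})=O(2^{u_j})$ to $y_j$. None of these operations changes $\gamma(v)$, or the linear relations among the vectors $\bar v$.

\subsection{Construction of the Sieve}
In the rest of this section, implied constants may also depend on those in the hypotheses of Proposition \ref{prop:constr}. Let $E$ be the set in that proposition. Suppose, for a contradiction, that $\dim E<MN-\kappa$, where $0<\kappa\le1/(12(d+3))$. We shall choose $\varepsilon>0$ small in terms of $\kappa$, and then $R_0$ large.

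Cover $E$ by sets $E_l$ of diameter at most $2^{-n_l}$, with $n_l\in\N$. Call a cube of level $n_l$ \emph{forbidden} if it meets $E_l$. We may choose the cover so that the $(MN-\kappa)$-th powers of the sides of all forbidden cubes sum to at most $\varepsilon$. The forbidden cubes of level $n$ then have total measure at most $\varepsilon2^{-\kappa n}$.

Below, $R\ge R_0$ is a power of $2$. Put
$$\mc U_R:=\{u\in\mc U:R\le|u|<2R\},\qquad w:=3(d+3)\log_2R.$$
A type with $u\in\mc U_R$ is \emph{critical} if $|k|\le d^2\log_2R$. Its level then lies in $(R/N,5R]$.

For a fixed level and height, let $\nu_u$ be the number of critical types $(t,u)$. If $M\ge2$, then $\nu_u\ll R^{M-2}$. If $M=1$, then $\nu_u\le1$, and $\nu_u\ne0$ determines $|u|+|u|_\infty$. This leaves $O(R^{N-1})$ vectors $u$, of which $O(1)$ are axial. In both cases, the hypotheses on $T_u$ give
\begin{equation}\label{eq:nu}
\sum_{u\in\mc U_R}\frac{\nu_u}{T_u}\ll1,\qquad\sum_{\substack{u\in\mc U_R\\u\text{ axial}}}\frac{\nu_u}{T_u}\ll\frac1R,\qquad\frac{\nu_u}{T_u}\ll R^{-\min\{M,2\}}.
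\end{equation}

Given $K_{n-1}$, let $K_n$ be the union of the non-forbidden cubes $\mc C\subset K_{n-1}$ of level $n$ that satisfy conditions (I), (II), (III) below, for each of the $O(1)$ values of $R$ with $R/N<n\le5R$.
\begin{itemize}
\item[(I)] If $L\in\mc C$, and $v\in\Lambda_L$ lies under a critical type $(t,u)$ of level $n$ and height $k$, then $\gamma(v)2^k\le T_u/\varepsilon$.
\item[(II)] Let $L\in\mc C$ and $u\in\mc U_R$. Let $\mc V$ be the set of points of $\Lambda_L$ having a critical type $(t,u)$ with any one given pivot and with level in $(n-w,n]$. If $u$ is axial, then $\sum_{v\in\mc V}2^{k(v)}\le T_u$. Otherwise, $\sum2^{k(v_1)+k(v_2)}\le T_u^2$, where the sum is over $v_1,v_2\in\mc V$ with $\bar v_1,\bar v_2$ linearly independent.
\end{itemize}

\begin{lem}\label{lem:window}
There is $A=A(\varepsilon)\ge1$ with the following property. Let $\mc C\subset K_{n-1}$ satisfy \textup{(I)} and \textup{(II)}, and let $L\in\mc C$ and $u\in\mc U_R$. Then the points having a critical type $(t,u)$ of level in $(n-w,n]$ have total weight at most $AT_u$.
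\end{lem}

\begin{proof}
It suffices to bound the total weight $\sigma$ of one set $\mc V$, for non-axial $u$. Fix $v_1\in\mc V$. If $v_2\in\mc V$ and $\bar v_2$ is parallel to $\bar v_1$, then $1/2<\gamma(v_2)/\gamma(v_1)<2$, because both points belong to the same shell. Each value of $\gamma(v_2)$ accounts for $O(1)$ such points. Their weights are at most $T_u/(\varepsilon\gamma(v_2))$, by (I) for $\mc C$ and its ancestors. So these points have total weight $O(T_u/\varepsilon)$. With (II), we get $\sigma^2\le T_u^2+O(\sigma T_u/\varepsilon)$.
\end{proof}

Condition (III) is imposed only if $M\ge2$. For a cube $\mc C$ of level $n$, consider the total weight of the points of $\Lambda_L$ having a critical type $(t,u)$ of level at most $n$. Let $W_{u,n}$ be its supremum over $L\in\mc C$, divided by $AT_u$. For a critical type $\tau=(t,u)$ of level $n$, form the same quantity using only the points of type $\tau$, and let $X_\tau$ be the minimum of this and $1$. We regard both as functions of $L$, defined almost everywhere. Put $\omega_u:=R^{W_{u,n-w}/10}/(6\#\mc U_R)$.
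\begin{itemize}
\item[(III)] On $\mc C$ we have $\sum_\tau\omega_uX_\tau\le R^{-3/2}$, where $\tau=(t,u)$ runs over the critical types of level $n$ with $u\in\mc U_R$.
\end{itemize}

Let $\Phi_n:=\sum_{u\in\mc U_R}R^{W_{u,n}/10}$. For $n\le R/N$ we have $\Phi_n=\#\mc U_R$. For $R/N<n\le5R$, Lemma \ref{lem:window} shows that, on $K_n$,
$$W_{u,n}\le W_{u,n-w}+1,\qquad W_{u,n}\le W_{u,n-1}+\sum_tX_{(t,u)}.$$
Using $e^a-e^b\le e^a(a-b)$ and (III), we find
$$\Phi_n-\Phi_{n-1}\le\frac{\log R}{10}\,R^{1/10}\cdot6\#\mc U_R\cdot R^{-3/2}\le\frac{\#\mc U_R}R.$$
Hence
\begin{equation}\label{eq:pot}
\Phi_n\le6\#\mc U_R\qquad\text{on every cube of }K_n,\text{ for }0\le n\le5R.
\end{equation}
In particular, $\sum_u\omega_u\le1$ on $K_{n-w}$.

\subsection{The Measure Removed}
We prove by induction that $|K_n|\ge2^{-\kappa}|K_{n-1}|$. Assume this for all smaller indices. Then Lemma \ref{lem:mix} applies with any $m\le n-1$, and
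\begin{equation}\label{eq:back}
|K_{n-w}|\le2^{\kappa w}|K_{n-1}|\le R^{1/4}|K_{n-1}|.
\end{equation}
The forbidden cubes of level $n$ have measure at most $\varepsilon2^{-\kappa n}\le\varepsilon|K_{n-1}|$. Now fix $R$. For (I) and (II), fix also the pivot.

\emph{Condition} (I). Let $F$ be the indicator of the lattices that have a point $v\in D_\tau$ with $\bar v\ne0$ and $\gamma(v)2^k>T_u/\varepsilon$, for some critical $\tau$ of level $n$. By (S), $F$ is an $n$-majorant of the indicator of the cubes violating (I).

If $u$ is axial, then $\gamma=1$ on $D_\tau$. Otherwise, a proportion $O(1/a)$ of the shell of $u'$ is divisible by $a$. By Lemma \ref{lem:mom} $ii)$, the mean number of $v\in D_\tau$ with $\gamma(v)=a$ is then $O(2^{-k}a^{-3})$. Thus
$$\|F\|_1\ll\sum_\tau2^{-k}\min\big\{1,(\varepsilon2^k/T_u)^2\big\}\ll\varepsilon.$$
The last step uses $\sum_{k\in\Z}2^{-k}\min\{1,(2^k/X)^2\}\ll1/X$. If $M\ge2$, it gives $\varepsilon R^{M-2}\sum_{u\in\mc U_R}T_u^{-1}\ll\varepsilon$. If $M=1$, there are $O(R^{N-1})$ types for each $k$, and all have $T_u\gg R^{N-1}$.

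Since $\|F\|_2^2=\|F\|_1$, Lemma \ref{lem:mix} with $m=n-1$ and $\omega=1$ shows that (I) removes measure $O(\sqrt\varepsilon\,|K_{n-1}|)$.

\emph{Condition} (II). For $\Lambda\in Y$, form the sums in (II) with the points of each type $\tau$ replaced by the points $v\in\Lambda\cap D_\tau$ with $\bar v\ne0$, each given weight $2^k$. Let $F$ be the indicator of the lattices for which one of the resulting inequalities fails. By (S), $F$ is an $(n-w)$-majorant of the indicator of the cubes violating (II).

Let $\mu_u$ be the number of types involved for a given $u$. There are $O((\log R)^2)$ choices of level and height. Markov's inequality, Lemma \ref{lem:mom} $i)$ and $iii)$, and \eqref{eq:nu} give
$$\|F\|_1\ll\sum_{u\text{ axial}}\frac{\mu_u}{T_u}+\sum_u\Big(\frac{\mu_u}{T_u}\Big)^2\ll\frac{(\log R)^4}R.$$
By Lemma \ref{lem:mix} with $m=n-w$, condition (II) removes measure $O(R^{-1/3}|K_{n-w}|)$.

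\emph{Condition} (III). By (S), the function $X_\tau$ has the $n$-majorant
$$F_\tau(\Lambda):=\min\big\{1,\ 2^kT_u^{-1}\#\{v\in\Lambda\cap D_\tau:\bar v\ne0\}\big\}.$$
Here $\|F_\tau\|_1\ll1/T_u$ and $\|F_\tau\|_2\le1$. Apply Lemma \ref{lem:mix} with $m=n-w$ and $\omega=\omega_u$ to each of the $O(R^d)$ types. Using \eqref{eq:nu} and $\sum_u\omega_u\le1$, we obtain
$$\int_{K_{n-w}}\sum_\tau\omega_uX_\tau\ll\big(R^{-2}\log R+R^d2^{-w/3}\big)|K_{n-w}|\ll\frac{\log R}{R^2}\,|K_{n-w}|.$$
By Markov's inequality, (III) also removes measure $O(R^{-1/3}|K_{n-w}|)$.

With \eqref{eq:back}, these estimates give $|K_{n-1}|-|K_n|\ll(\sqrt\varepsilon+R_0^{-1/12})|K_{n-1}|$. For small $\varepsilon$ and large $R_0$, this completes the induction.

\subsection{Conclusion}
By compactness, there is a matrix $L\in\bigcap_nK_n$. It lies in none of the sets $E_l$. We reach a contradiction by showing that $L\in E$.

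Let $u\in\mc U_R$. If $M\ge2$, then \eqref{eq:pot} gives $W_{u,5R}\ll1$. So the points having a critical type $(t,u)$ have total weight $O(AT_u)$. If $M=1$, the levels of these types are covered by $O(1)$ intervals $(n-w,n]$, and Lemma \ref{lem:window} gives the same bound.

We have $R^{d^2}>T_u/\varepsilon$. By (I), no point lies under a type $(t,u)$ of height $d^2\log_2R$, and hence none lies under one of greater height. So every $q$ in the shell of $u$ has $\|L_iq\|\ne0$ for all $i$. By (I) again, the corresponding lattice points have weight at most $T_u/\varepsilon\ll_\varepsilon R^d$. The finitely many remaining $q\neq 0$ also have $\|L_iq\|\ne0$, because their large multiples do. Therefore $L$ is $\phi$-multiplicatively badly approximable with $\phi(x)\gg_L(\log2x)^{-d}$.

Now let $(t,u)$ have height $k<-d^2\log_2R$. By Proposition \ref{prop:count} $i)$ with $\bQ=2^u$, the number of points of this type is
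$$\ll_L2^{-k}+(2^{-k}R^d)^{1-1/d}\ll2^{-k}.$$
There are $O(R^M)$ such types, so together they contribute weight $O_L(R^M)=O_L(T_u)$. Finally, $\Sigma_L(u)$ is at most $2^{M+|u|}$ times the total weight of the points of all types $(t,u)$. Hence $L\in E$, and the proof is complete.

\section{Proof of Lemma \ref{lem:mix}}\label{sec:mix}

\subsection{Preliminaries}
A unitary representation of $\SL_2(\R)$ is \emph{tempered} if it is weakly contained in the regular representation. We use three classical results.
\begin{itemize}
\item The mean-zero part of $L^2(\SL_2(\R)/\SL_2(\Z))$ is tempered, since the modular surface has no Laplace eigenvalue in $(0,1/4)$ \cite[Chapter 11]{Iwa}.
\item A unitary representation of $\SL_2(\R)\ltimes\R^2$ with no non-zero $\R^2$-fixed vector is tempered on $\SL_2(\R)$ \cite[Chapter V, \S3.3]{HT}.
\item In a tempered representation, $\SO(2)$-fixed unit vectors $F_1,F_2$ satisfy $|\langle a_wF_1,F_2\rangle|\ll(1+w)2^{-w/2}$ for $w\ge0$ \cite{CHH}.
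\end{itemize}

It follows that the mean-zero part $L^2_0(Y)$ of $L^2(Y)$ is tempered. Indeed, each row of $\mathsf A$ and each column of $\mathsf B$ in \eqref{eq:H} gives a subgroup $V\cong\R^2$, which generates with $\SL_2(\R)$ a copy of $\SL_2(\R)\ltimes\R^2$. The orthogonal complement of the $V$-fixed vectors is therefore tempered. The subgroups $V$ generate the normal subgroup $\{g=I_2\}$. So a function fixed by all of them is a function on $\SL_2(\R)/\SL_2(\Z)$. Hence $L^2_0(Y)$ is the closed span of tempered subrepresentations, and is itself tempered.

Let $\Omega'\subset\SL_2(\R)$ be a ball about $0$ for the operator norm that contains $\Omega a_wP^{-1}a_{-w}$ for all $w\ge0$. It exists because $P$ is lower triangular. For $F\ge0$, let $\mc AF(\Lambda)$ and $\mc A'F(\Lambda)$ be the Haar averages of $F(g\Lambda)$ over $g\in\Omega$ and $g\in\Omega'$ respectively. Put
$$\mc P_wF(\Lambda):=\int_{\SO(2)}\mc A'F(a_wg\Lambda)\,dg,\qquad F^{[w]}:=\big|\mc P_wF-\|F\|_1\big|,$$
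where $\SO(2)$ has mass $1$. The function $\mc A'F$ is $\SO(2)$-invariant, so temperedness gives
\begin{equation}\label{eq:gap}
\|F^{[w]}\|_2\ll2^{-w/3}\|F\|_2.
\end{equation}

The map $(g,\xi)\mapsto g\mathsf n(\xi)$, for lower triangular $g$, is a diffeomorphism onto an open subset of $\SL_2(\R)$. Hence
\begin{equation}\label{eq:thick}
\int_P\int_{-1/2}^{1/2}F(g\mathsf n(\xi)\Lambda)\,d\xi\,dg\ll\mc AF(\Lambda).
\end{equation}
For $g\in P$ we have $\Omega a_w\subset\Omega'a_wg$, and so $\mc AF(a_w\Lambda)\ll\mc A'F(a_wg\Lambda)$. Apply \eqref{eq:thick} to the function $\Lambda\mapsto\mc A'F(a_w\Lambda)$, and use $\SO(2)\Omega=\Omega$. This gives, uniformly in $w\ge0$,
\begin{equation}\label{eq:walk}
\int_{-1/2}^{1/2}\mc AF(a_w\mathsf n(\xi)\Lambda)\,d\xi\ll\mc A(\mc P_wF)(\Lambda).
\end{equation}

For $b\in\mc B$, extend $\beta$ and $\beta'$ by zero to vectors in $\R^M$ and $\R^N$. Put $Z_b:=(e_i-\beta)(e_j+\beta')^{\mathsf T}$, where $e_i,e_j$ are standard basis vectors. The entries of $Z_b$ have modulus at most $1$, and $bU_{\xi Z_b}b^{-1}=\mathsf n(\xi)$. Consequently,
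\begin{equation}\label{eq:comm}
a_nb\,\Lambda_{L+2^{-m}\xi Z_b}=a_{n-m}\mathsf n(\xi)\,a_mb\,\Lambda_L.
\end{equation}

\subsection{Proof}
For $K\subset K_0$, let $K^{(n)}$ be its $2^{-n}$-neighbourhood in the maximum norm. Give $\mc B$ the uniform probability measure in $(\beta,\beta')$, and put
$$\Theta_n(K,F):=\int_{\mc B}\int_{K^{(n)}}\mc AF(a_nb\Lambda_L)\,dL\,db.$$
We establish three estimates.

First, $\Theta_0(K_0,F)\ll\|F\|_1$. To see this, fix $L_{ij}$. The coordinates of $gbU_L$ in \eqref{eq:H} are $g\mathsf n(L_{ij})$ and
$$\mathsf A=(\beta,\ L_{*j}+\beta L_{ij}),\qquad\mathsf B=\mathsf n(-L_{ij})\begin{pmatrix}L_{i*}\\ \beta'^{\mathsf T}\end{pmatrix},\qquad\mathsf C=L_{**}+\beta L_{i*},$$
where a star runs over the remaining indices. This change of variables preserves measure. So $gbU_L$ is distributed in $H$ with a bounded density of compact support, which proves the estimate.

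Second, let $F$ be an $n$-majorant of $f$, and put $\tilde F(\Lambda):=F(a_{-n}\Lambda)$. Then $f(L)\le\tilde F(ga_nb\Lambda_L)$ for $g\in P$ and $b\in\mc B$. For $|\xi|\le1/2$ we have $K-2^{-n}\xi Z_b\subset K^{(n)}$. By \eqref{eq:comm},
$$\int_Kf\le\int_{K^{(n)}}\tilde F(g\mathsf n(\xi)a_nb\Lambda_L)\,dL.$$
Averaging over $g,\xi,b$ and using \eqref{eq:thick}, we get
\begin{equation}\label{eq:maj}
\int_Kf\ll\Theta_n(K,\tilde F).
\end{equation}

Third, let $K$ be a union of cubes of level $m<n$. For $|\xi|\le1/2$ we have $K^{(n)}-2^{-m}\xi Z_b\subset K^{(m)}$. Translating as before, and using \eqref{eq:comm} and \eqref{eq:walk}, we get
\begin{equation}\label{eq:step}
\Theta_n(K,F)\ll\Theta_m(K,\mc P_{n-m}F)\ll|K|\,\|F\|_1+\Theta_m(K,F^{[n-m]}).
\end{equation}

For any sieve, define
$$\theta_n:=\sup\{\Theta_n(K_n,F):F\ge0,\ \|F\|_2\le1\}.$$
The first estimate, \eqref{eq:gap} and \eqref{eq:step} give a constant $C_0=C_0(M,N)\geq1$ such that
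\begin{equation}\label{eq:rec}
\theta_m\le C_0,\qquad\theta_n\le C_0\big(|K_m|+2^{-(n-m)/3}\theta_m\big)\qquad(0\le m<n).
\end{equation}
Fix $w_0\in\N$ with $C_02^{-w_0/6}\le1/2$.

Now assume the hypothesis of Lemma \ref{lem:mix}, and let $\rho_l:=\theta_l/|K_l|$ for $l\le m$. By \eqref{eq:rec}, $\rho_l\le C_02^{w_0/6}$ for $l<w_0$, and
$$\rho_l\le C_02^{w_0/6}+\tfrac12\rho_{l-w_0}\qquad(w_0\le l\le m).$$
Hence $\theta_m\ll|K_m|$. If $n=m$, the lemma follows from \eqref{eq:maj}. If $n>m$, apply \eqref{eq:maj} and \eqref{eq:step} to each cube of $K_m$, multiply by the value of $\omega$, and add. The neighbourhoods of these cubes have bounded overlap, so
$$\int_{K_m}\omega f\ll\|F\|_1\int_{K_m}\omega+\theta_m\|\tilde F^{[n-m]}\|_2.$$
The lemma now follows from \eqref{eq:gap}.

\section{Proof of Theorem \ref{thm:A}}

Write $\phi=\phi(Q)$, and define $h=h(s)$ by $Q^N2^{-s}=2^h\phi$. Let $\mc T_s$ be the set counted in Proposition \ref{prop:count} $ii)$; it is empty if $h<0$. Splitting each $\|L_iq\|$ dyadically, and then using part $i)$, we find
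$$S_L(\bQ)\ll\sum_{s:\,h\ge0}2^s\sum_{t\in\mc T_s}\#(\Lambda_L\cap B(t))\ll Q^N\sum_{2^s\le Q^N}\#\mc T_s+\frac{Q^N}\phi\sum_{s:\,h\ge0}2^{-h/d}\#\mc T_s.$$
Here the term $v$ in part $i)$ has been absorbed by the last term when $v<1$. Since $\#\mc T_s\le s^{M-1}$, the first sum is $O((\log Q)^M)$. In the second sum we have $1+s/\ell\ll\log(Q/\phi)/\ell$, and $\sum_s2^{-h/d}(1+h)^M\ll1$. By part $ii)$, this sum is
$$\ll\log(Q/\phi)^{M-1}\ell^{\lfloor M/2\rfloor-M}(\log\ell)^d.$$
As $M-\lfloor M/2\rfloor=\lceil M/2\rceil$, the theorem follows.

\section{Proof of Theorem \ref{thm:B}}

\subsection{Sufficiency}
Assume \eqref{eq:crit}, and put
$$\psi^*(u):=\max\Big\{|u|^{-N},\ \sup_{\tilde u\in\mc U}2^{-|u-\tilde u|/2}\psi(\tilde u)\Big\},\qquad T_u:=\frac{|u|^M}{\psi^*(u)}.$$
Then $|u|^M\le T_u\le|u|^d$, and
$$\sum_{|u|\le R}\psi^*(u)\ll_\psi\log2R+\sum_{r\in\Z^N}2^{-|r|/2}(R+|r|)^2\ll R^2.$$
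If $M=1$, monotonicity and \eqref{eq:crit} give $\psi(u)\ll_\psi|u|^{2-N}$. The same bound follows for $\psi^*$, so $T_u\gg_\psi|u|^{N-1}$. Thus Proposition \ref{prop:constr} applies. Let $L$ belong to the set it provides.

The non-zero integer points of the box with $\bQ=2^u$ lie in the shells of the vectors $\tilde u$ with $\tilde u_j\le u_j+1$ for all $j$. These vectors satisfy $|\tilde u|\le|u|-|u-\tilde u|+2N$. Therefore
$$\psi(u)S_L(2^u)\ll_L\sum_{\tilde u}2^{|\tilde u|}|\tilde u|^M2^{|u-\tilde u|/2}\ll2^{|u|}|u|^M,$$
and $L\in E(\psi)$.

\subsection{Necessity}
Assume that \eqref{eq:crit} fails. For $c\in\N$, let $E_c$ be the set of $L\in E(\psi)\cap K_0$ with $\psi(u)S_L(2^u)\le c2^{|u|}|u|^M$ for all $u$. By periodicity, it suffices to bound the dimension of each non-empty $E_c$. Let $K_n$ be the union of the cubes of level $n$ that meet $E_c$. These sets form a sieve.

Call a type $(t,u)$ of height $k$ \emph{excluded} if $u$ has at least three non-zero coordinates and
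$$2^k\psi(u)>(N+1)^Mc|u|^M.$$
If such a type has level $n$, and $L\in K_n$, then
\begin{equation}\label{eq:none}
\text{no }q\ne0\text{ has }|q_l|\le2^{u_l}\text{ for all }l\le N\text{ and }\|L_lq\|\le2^{-t_l}\text{ for all }l\le M.
\end{equation}
Otherwise, a matrix $L'\in E_c$ in the same cube as $L$ would have $S_{L'}(2^u)\ge(N+1)^{-M}2^{|u|+k}$, which is too large. Fix $j$, and let $\sigma_n$ be the sum of $2^{-k}$ over the excluded types of level $n$ and pivot $(1,j)$.

\begin{lem}\label{lem:small}
If $\sigma_n>0$, the indicator of $K_n$ has an $n$-majorant $F$ on $Y_{1j}$ with $\|F\|_2^2\ll1/\sigma_n$.
\end{lem}

\begin{proof}
Let $c_1=c_1(d)>0$ be small. For each of these types, consider the set on which
$$c_12^{-t_l-1}<x_l\le c_12^{-t_l}\quad(l\le M),\qquad c_12^{u_j-1}\le y_j<c_12^{u_j},$$
and $q'$ is a primitive vector with non-negative coordinates in the shell of $u'$. These sets are disjoint. Let $D$ be their union.

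In a dyadic interval $[2^a,2^{a+1})$, the proportion of integers divisible by a prime $p$ is at most $\min\{1/2,2/p\}$. We have $\sum_p\min\{1/4,4/p^2\}<9/10$, and $u'$ has at least two non-zero coordinates. So at least a tenth of the shell of $u'$ is primitive, and $\vol(D)\gg\sigma_n$.

Let $L\in K_n$ and $g\in G_n$, and suppose that $gv\in D$ for some $v=(x,q)\in\Lambda_L$. Applying $g^{-1}$, as in the proof of (S), gives $|x_l|\ll c_12^{-t_l}$ and $|q_j|\le(1/2+O(c_1))2^{u_j}$ for one of the types. For small $c_1$, this contradicts \eqref{eq:none}. So the indicator $F$ of the lattices that miss $D$ is an $n$-majorant.

Distinct points $v_1,v_2\in\Lambda\cap D$ have linearly independent $\bar v_1,\bar v_2$. Indeed, dependence forces $q_1'=q_2'$, then $\bar v_1=\bar v_2$, and then $x_1'-x_2'\in\Z^{M-1}$, so that $v_1=v_2$. By Lemma \ref{lem:mom}, the count $\#(\Lambda\cap D)$ therefore has mean $\vol(D)$ and variance at most $\vol(D)$. Chebyshev's inequality gives $\|F\|_2^2\le1/\vol(D)$.
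\end{proof}

\begin{lem}\label{lem:range}
For every $\sigma>0$ there are arbitrarily large integers $n_2$ with the following property. For some $j$ and some integer $n_1\le\frac{31}{32}n_2$, we have $\sigma_n\ge\sigma$ for all $n\in[n_1,n_2]$.
\end{lem}

\begin{proof}
Let $R$ run over large powers of $2$. Suppose first that $M\ge2$. The quantity $R^{-2}\sum_{u\in\mc U_R}\psi(u)$ is unbounded. It remains so when we discard the vectors $u$ that have $\psi(u)<R^{-N}$ or fewer than three non-zero coordinates.

For each remaining $u$, let $k$ be the least height of an excluded type $(t,u)$. Then $0\le k\ll_c\log R$ and $2^{-k}\gg_c\psi(u)R^{-M}$. Each integer $t_1\in[0.6|u|,0.9|u|]$ can be completed in $\gg R^{M-2}$ ways to a vector $t\in\N^M$ with $|t|=|u|+k$, and $t_1$ is always its largest coordinate. So $u$ contributes $\gg_c\psi(u)R^{-2}$ to $\sigma_n$, with its own index $j$, for every $n$ in a subinterval of $[0,4R]$ of length $0.3R$. This subinterval contains some $[lR/8,(l+1)R/8]$ with $l\in\{0,\dotsc,31\}$. The pigeonhole principle, applied to $(j,l)$, completes this case.

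Suppose now that $M=1$, and write $\psi(R)$ for the value at $|u|=R$. Then $\psi(R)R^{N-2}$ is unbounded, so $N\ge3$. Take $R$ for which this quantity is large, and let $k$ be least with $2^k\psi(R)>(N+1)cR$. Then $0\le k\ll_c\log R$. For $R/2\le n\le R$, there are $\gg R^{N-1}$ vectors $u\in\N^N$ with $u_1=|u|_\infty$ and $|u|+u_1=n-k$. By monotonicity, the types $(|u|+k,u)$ are excluded. They have level $n$ and pivot $(1,1)$, so $\sigma_n\gg_c\psi(R)R^{N-2}$.
\end{proof}

Take $j,n_1,n_2$ from Lemma \ref{lem:range}, and define $\theta_n$ on $Y_{1j}$ as in Section \ref{sec:mix}. For $n\in[n_1,n_2]$, Lemma \ref{lem:small} and \eqref{eq:maj} give $|K_n|\ll\sigma^{-1/2}\theta_n$. The inequalities \eqref{eq:rec} hold for every sieve. So, if $\sigma$ is large enough,
$$\theta_{n+w_0}\le C_0\big(O(\sigma^{-1/2})+2^{-w_0/3}\big)\theta_n\le2^{-w_0/6}\theta_n\qquad(n_1\le n\le n_2).$$
Iterating from $\theta_{n_1}\le C_0$, we obtain $|K_{n_2}|\ll2^{-(n_2-n_1)/6}\le2^{-n_2/192}$. Thus, for arbitrarily large $n_2$, the set $E_c$ is covered by $O(2^{n_2(MN-1/192)})$ cubes of side $2^{-n_2}$. Hence $\dim E_c\le MN-1/192$, which completes the proof.

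\end{document}
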